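# Almost all coarsest semigraphoids are non-submodular, and structural imsets need doubly exponential multipliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hemmecke, Morton, Shiu, Sturmfels and Wienand found, on five variables, a coarsest semigraphoid that is not submodular and a structural imset that is not combinatorial. We determine the extent of both failures on $n$ variables, up to constant factors in the exponent. There are $2^{\Theta(n^{3/2}2^n)}$ coarsest semigraphoids, and almost none of them is submodular. The largest multiplier needed to make a structural imset combinatorial is $2^{\Theta(2^n)}$. The least multiplier that works for all structural imsets is triply exponential in $n$.

## 1. Introduction

### Definitions

Let $N$ be a set of size $n$. Juxtaposition denotes disjoint union. A *statement* is a symbol $(xy|L)=(yx|L)$, where $x\ne y$ lie in $N$ and $L\subseteq N\setminus\{x,y\}$. There are $\gamma_n=\binom n2 2^{n-2}$ statements. A set $M$ of statements is a *semigraphoid* if
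$$(xy|L),\ (xz|Ly)\in M\quad\Longrightarrow\quad (xz|L),\ (xy|Lz)\in M. \tag{SG}$$
It is *full* if it contains all statements, and *proper* otherwise. A maximal proper semigraphoid is *coarsest*. Let $c_n$ be the number of coarsest semigraphoids.

Let $\delta_L$, for $L\subseteq N$, be the standard basis of $\mathbb Z^{2^N}$. The *elementary imsets* are
$$u(xy|L)=\delta_{Lxy}+\delta_L-\delta_{Lx}-\delta_{Ly}.$$
(The opposite sign is used in [1], which makes no difference.) They satisfy
$$u(xy|L)+u(xz|Ly)=u(xz|L)+u(xy|Lz). \tag{1}$$
For $f:2^N\to\mathbb R$ and a statement $s$, put $\Delta f(s)=f\cdot u(s)$. The function $f$ is *supermodular* if $\Delta f\ge0$. A semigraphoid is *submodular* if it is the zero set of $\Delta f$ for such an $f$.

Let $S_n$ be the monoid generated by the elementary imsets. Its elements are the *combinatorial* imsets. Integer points of the real cone spanned by $S_n$ are *structural* imsets. We use two measures of the non-normality of $S_n$:

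- $\mu_n$ is the maximum, over structural $\mathbf b$, of the least $k\ge1$ with $k\mathbf b\in S_n$.
- $\kappa_n$ is the least $k\geq 1$ such that $k\mathbf b\in S_n$ for every structural $\mathbf b$. This is the constant $n_*$ whose value Studený [2] asked for.

### Previous results

The two main theorems of [1] answer questions from [2]. Theorem 3.1 there gives a non-submodular coarsest semigraphoid for $n=5$. Theorem 4.1 gives $\mu_5\ge2$. Neither phenomenon occurs for $n\le4$.

Bruns, Hemmecke, Ichim, Köppe and Söger [3] later computed the Hilbert basis for $n=5$, which yields $\kappa_5=2$ (see also [4]). I know of no earlier proof that $\mu_n$ or $\kappa_n$ is unbounded.

Boege, Bolt and Studený [5] studied lattices of semigraphoids computationally for $n\le5$. For general $n$, the strongest related count I know is due to Loho, Padrol and Poullot [6]. They construct $2^{\Omega(2^n)}$ extreme rays of the submodular cone, that is, maximal elements among the proper *submodular* semigraphoids. I know of no earlier lower bound on $\log c_n$ of order larger than $2^n$, and no upper bound of order smaller than the trivial $n^22^n$.

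This account of the literature is from memory. The proofs below use only textbook facts.

### New results

**Theorem A.** For $n\ge36$,
$$2^{-14}\,n^{3/2}\,2^n\ \le\ \log_2c_n\ \le\ 4\,n^{3/2}\,2^n .$$
As $n\to\infty$, the proportion of coarsest semigraphoids that are submodular is at most $2^{-\Omega(n^{3/2}2^n)}$. In particular, the number of non-submodular coarsest semigraphoids is $2^{\Theta(n^{3/2}2^n)}$.

For comparison, the number of all semigraphoids is $2^{\Theta(n^22^n)}$, since any set of statements $(xy|L)$ with $|L|$ even satisfies (SG) vacuously.

**Theorem B.** Let $n\ge11$. For every integer $D$ with $1\le D\le 2^{2^{n-10}}$, there is a structural imset $\mathbf b$ such that, for all integers $k\ge1$,
$$k\mathbf b\in S_n\iff D\mid k .$$
Moreover,
$$2^{n-10}\le\log_2\mu_n\le2^n\qquad\text{and}\qquad \log_2\log_2\kappa_n=\Theta(2^n).$$

The upper bounds in Theorem B and the bound on the number of submodular semigraphoids are standard arguments. The new results are both bounds on $c_n$ and the construction in Theorem B.

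Some techniques have precedents. The random ordering in Section 3 is in the spirit of Radhakrishnan's proof of Brégman's theorem [7]. Boege and Kahle [8] construct many gaussoids by keeping the premises of the axioms apart, as we largely do in Section 4. That section also uses the syndrome map of a Hamming code. Encoding an integer by repeated doubling, as in Section 5, is a standard device.

## 2. Semigraphoids as edge sets of cubes

Direct each edge of a Boolean cube upwards, $L\to Ly$. A *2-path* is a directed path $L\to Ly\to Lyz$. Its *opposite* is $L\to Lz\to Lyz$. A set of edges is *closed* if, whenever it contains a 2-path, it contains the opposite one.

For a set $M$ of statements and $x\in N$, define an edge set in the cube $2^{N\setminus x}$ by
$$H_x(M)=\{L\to Ly:\ (xy|L)\in M\}.$$
Then $M$ is a semigraphoid if and only if every $H_x(M)$ is closed. We use two consequences.

**Interval rule.** A closed set containing a directed path from $L$ to $L'$ contains every edge of the interval $[L,L']$. Indeed, adjacent transpositions generate all orderings of $L'\setminus L$.

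**Transfer rule.** If a semigraphoid $M$ contains $(xz|L)$ and $(xz|Ly)$, then
$$(xy|L)\in M\iff(xy|Lz)\in M.$$
This is (SG), applied in both directions.

## 3. The upper bound in Theorem A

The edges at a vertex $v$ of a cube form two *sides*, incoming and outgoing. One side may be empty. A 2-path with middle vertex $v$ uses one edge from each side.

Given a closed set $H$, the *recorded side* of $v$ is the side containing fewer edges of $H$. In a tie, we record the incoming side. The *signature* of $H$ specifies, for every vertex, which side is recorded and which edges of that side belong to $H$.

**Lemma 1.** A coarsest semigraphoid $M$ is determined by the signatures of the sets $H_x(M)$, $x\in N$.

*Proof.* Suppose that distinct coarsest semigraphoids $M,M'$ have the same signatures. Consider a 2-path in $H_x(M)\cup H_x(M')$. Its edge on the recorded side of its middle vertex belongs to both sets. So the whole path lies in one of the two sets, and hence so does its opposite. Thus $M\cup M'$ is a semigraphoid, and by maximality it is full.

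It follows that $H=H_x(M)$ contains every recorded side entirely. Put $d=n-1$. Suppose an edge $v\to v'$ is missing from $H$, and let $k=|v|$.

The recorded side of $v$ must then be incoming, which gives $k\le d-k-1$. The recorded side of $v'$ must be outgoing, which by the tie rule gives $d-k-1<k$. This is a contradiction. So no edge is missing from any $H_x(M)$, contradicting the properness of $M$. ∎

**Lemma 2.** For $d\ge1$, the closed edge sets of the $d$-cube have at most $\exp(5\sqrt d\,2^d)$ different signatures.

*Proof.* We describe a single random procedure that outputs each signature with probability at least $\exp(-5\sqrt d\,2^d)$.

Put $\lambda=d^{-1/2}$. The procedure places marks on pairs $(w,g)$, where $g$ is an edge at the vertex $w$. Initially there are no marks.

Process the vertices in uniformly random order. At a vertex $v$, choose a side by a fair coin. Treat the edges $e$ of that side in a fixed order, as follows.

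1. For each edge $e'$ on the other side of $v$, consider the opposite of the 2-path formed by $e$ and $e'$. Let $w$ be its middle vertex. If $w$ precedes $v$, let $g_1$ be the edge of this opposite path on the chosen side of $w$, and let $g_2$ be its other edge. Call $e'$ *live* if $w$ precedes $v$, the edge $g_1$ was accepted at $w$, and $(w,g_2)$ is unmarked.
2. Let $r=r(v,e)$ be the number of live edges. *Reject* $e$ at $v$ with probability $\exp(-\lambda(r+1))$. Otherwise *accept* it at $v$.
3. If $e$ is rejected, mark the pairs $(w,g_2)$ belonging to the live edges.

Output the chosen side and the accepted edges at every vertex.

Distinct 2-paths through $v$ give distinct vertices $w\neq v$, because the symmetric difference of $v$ and $w$ consists of the two directions of the path. In particular, step 3 creates exactly $r$ new marks.

Fix a closed set $H$. For each vertex order, exactly one run outputs the signature of $H$. Its probability, conditional on the order, is $\exp(-Z)$, where
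$$Z=2^d\ln2+\sum_{(v,e)\text{ rejected}}\lambda\,(r(v,e)+1)+\sum_{(v,e)\text{ accepted}}\psi\bigl(\lambda(r(v,e)+1)\bigr)$$
and $\psi(x)=-\ln(1-\exp(-x))$. The function $\psi$ is positive and decreasing, and $\int_0^\infty\psi=\pi^2/6$.

There are at most $d2^d$ rejections and at most $d2^d$ marks. So the first sum is at most $2\lambda d2^d$.

In this run, every marked pair $(w,g_2)$ has $g_2\notin H$. Otherwise both $g_1$ and $g_2$ would lie in $H$, and closedness would put the rejected edge $e$ in $H$.

Now fix $v$, and let $b$ be the number of edges of $H$ on its unrecorded side. The edges accepted at $v$ do not depend on the order, and there are at most $b$ of them. Let $e$ be one.

For each of the $b$ edges $e'\in H$ on the other side, the opposite path lies in $H$. By the observation about marks, $e'$ is therefore live whenever its vertex $w$ precedes $v$. The number of these $b$ vertices that precede $v$ is uniform on $\{0,\dots,b\}$. Averaging over the order gives
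$$\mathbb E\,\psi\bigl(\lambda(r(v,e)+1)\bigr)\le\frac1{b+1}\sum_{k\ge1}\psi(\lambda k)\le\frac{\pi^2}{6\lambda(b+1)}.$$
Consequently
$$\mathbb EZ\le2^d\Bigl(\ln2+2\lambda d+\frac{\pi^2}{6\lambda}\Bigr)\le5\sqrt d\,2^d.$$
By Jensen's inequality, the signature of $H$ is output with probability $\mathbb E\exp(-Z)\ge\exp(-5\sqrt d\,2^d)$. ∎

Lemmas 1 and 2 give $\ln c_n\le5n\sqrt{n-1}\,2^{n-1}$. Hence $\log_2c_n\le4n^{3/2}2^n$.

## 4. The lower bound in Theorem A

We construct many proper semigraphoids, no two of which lie in a common proper semigraphoid. Extending each to a coarsest semigraphoid then gives distinct coarsest semigraphoids.

Let $n\ge36$. Write $N=C\sqcup W$, where $C=\{1,2,3,4\}$ and $|W|=m=n-4$. In this section $c,c'\in C$ and $A\subseteq C$, while $p,q\in W$ and $K\subseteq W$.

### 4.1 A set that one more statement makes full

For an edge $\varepsilon=(A\to Ac)$ of the cube $2^C$ and $p\notin K$, write
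$$\varepsilon[p,K]=(pc|KA).$$
Call such statements *mixed*. Put
$$E=\{1\to12,\ \ 3\to23,\ \ 2\to24,\ \ 34\to134\},\qquad \varepsilon^*=(12\to123).$$
By inspection, these five edges have the following properties.

- **(E1)** None meets the vertex $\emptyset$ or the vertex $C$. Only $\varepsilon^*$ meets the vertex $123$.
- **(E2)** The only 2-path among them is $1\to12\to123$.
- **(E3)** None is an edge of one of the squares $[\emptyset,13]$, $[\emptyset,34]$, $[13,1234]$.

Call a pair $(p,K)$ with $p\notin K$ *primed* if $|K|\equiv1\pmod 3$ and $|K|\le m-2$. Let $B$ consist of the following statements.

- **(B1)** All $(pq|K)$ and all $(pq|KC)$.
- **(B2)** All $\varepsilon[p,K]$ with $\varepsilon\in E$ and $(p,K)$ primed.
- **(B3)** All $\varepsilon^*[p,\emptyset]$.
- **(B4)** $(13|K)$, $(34|K)$ and $(24|K13)$, for all $K\notin\{\emptyset,W\}$.
- **(B5)** All $(cc'|A)$ with $|A|$ even, and all $(cc'|WA)$ with $|A|$ odd.

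**Lemma 3.** If a semigraphoid $M$ contains $B$ and contains $\varepsilon^*[p,K]$ for some primed $(p,K)$, then $M$ is full.

*Proof.* Consider the edges $\varepsilon$ of $2^C$ with $\varepsilon[p,K]\in M$. They form a closed set containing $E$ and $\varepsilon^*$.

The statements (B4) are available at both $K$ and $Kp$. By the transfer rule, if this closed set contains an edge of a square in (E3), then it contains the parallel edge of that square. We deduce the following edges in turn.

- The path $1\to12\to123$ gives $1\to13$ and $13\to123$.
- The three squares then give $\emptyset\to3$, $\ 4\to34$ and $134\to1234$.
- The path $\emptyset\to3\to23$ gives $\emptyset\to2$.
- The path $\emptyset\to2\to24$ gives $\emptyset\to4$.

We now have the path $\emptyset\to4\to34\to134\to1234$. By the interval rule, $H_p(M)$ contains all edges of $[K,KC]$.

Suppose that $H_p(M)$ contains all edges of $[K',K'C]$ for some $K'\subseteq W\setminus p$. For $q\notin K'p$, the edge $K'C\to K'Cq$ from (B1) gives all edges of $[K',K'Cq]$. For $q\in K'$, the edge $K'\setminus q\to K'$ gives all edges of $[K'\setminus q,K'C]$. The cube $2^{W\setminus p}$ is connected, so $H_p(M)$ contains every edge.

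By the transfer rule, adding $p$ to a conditioning set now preserves membership in $M$, and so does removing it. Thus (B3) gives $\varepsilon^*[q,\{p\}]\in M$ for every $q\in W\setminus p$. Each pair $(q,\{p\})$ is primed, so the argument above shows that $H_q(M)$ contains every edge.

Finally, the transfer rule shows that membership of $(cc'|KA)$ in $M$ does not depend on $K$. By (B5), all these statements lie in $M$. ∎

### 4.2 The family

Let $t$ be the largest power of two with $t\le\sqrt n/2$. Then $t\ge2$ and $t>\sqrt n/4$. Let $\Gamma$ be an $\mathbb F_2$-vector space with $t$ elements. Partition $W=I\sqcup X\sqcup Y$, where
$$X=\{x_a:a\in\Gamma\},\qquad Y=\{y_{g,a}:g,a\in\Gamma\}.$$
Then $|I|=n-4-t-t^2\ge n/2$. Define
$$h(i)=0\ \ (i\in I),\qquad h(x_a)=a,\qquad h(y_{g,a})=g,\qquad h(K)=\sum_{p\in K}h(p).$$

A *site* is a pair $(i,V)$ with $i\in I$ and $V\subseteq W\setminus i$ such that
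$$|V|\equiv0\pmod3,\qquad |V\cap I|\text{ is even},\qquad |V\cap X|\text{ is even}.$$
At a given site, abbreviate $y_a=y_{h(V),a}$, and put
$$J(V)=\{a\in\Gamma:\ y_a\in V,\ x_a\notin V\}.$$
For $a,b\in J(V)$, let $V_{ab}=(V\setminus y_a)\cup\{x_b\}$. Then
$$|V_{ab}|=|V|,\qquad |V_{ab}\cap X|\text{ is odd},\qquad h(V_{ab})=b. \tag{2}$$
If $J(V)\neq\emptyset$, then $1\le|V|\le m-3$. Indeed, $V$ contains some $y_a$, it misses $i$, and by parity it misses at least two elements of $X$.

A *choice* $\sigma$ assigns a subset $\sigma(i,V)\subseteq J(V)$ to each site. Write $[pq|K]$ for the statement $(pq|K123)$. Let $M_\sigma$ consist of $B$ and the following statements for every site $(i,V)$.

| Type | Statement | Range |
|---|---|---|
| 1 | $[\,i\,y_a\mid V\setminus y_a\,]$ | $a\in\sigma(i,V)$ |
| 2 | $[\,i\,x_b\mid V\,]$ | $b\in J(V)\setminus\sigma(i,V)$ |
| 3 | $[\,i\,x_b\mid V\setminus y_a\,]$ | $a\in\sigma(i,V)$, $\ b\in J(V)\setminus\sigma(i,V)$ |
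| 4 | $[\,i\,y_a\mid V_{ab}\,]$ | $a\in\sigma(i,V)$, $\ b\in J(V)\setminus\sigma(i,V)$ |
| 5 | $\varepsilon^*[y_a,V_{aa}]$ | $a\in J(V)$ |

The mixed statements of $M_\sigma$ come from (B2), (B3) and type 5. They satisfy:

**(M)** If $\varepsilon[p,K]\in M_\sigma$, then $|K|\le m-2$. Moreover, either $\varepsilon\in E$ and $|K|\equiv1\pmod 3$, or $\varepsilon=\varepsilon^*$ and $|K|\equiv0\pmod3$.

**Lemma 4.** Each $M_\sigma$ is a proper semigraphoid.

*Proof.* Properness follows from (M). We examine all 2-paths in the sets $H_z(M_\sigma)$, according to the directions of their two edges.

**Case 1: $z=c\in C$.** We show that there are no 2-paths.

*Both directions in $C$.* For fixed $K$, all statements $(cc'|KA)$ in $M_\sigma$ have the same parity of $|A|$. So there is no such path.

*Both directions in $W$.* The path would consist of $\varepsilon[p,K]$ and $\varepsilon[q,Kp]$ with the same $\varepsilon$. This contradicts (M).

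*One direction in each.* The path would have one of the forms
$$(cp|KA),\ (cc'|KpA)\qquad\text{or}\qquad(cc'|KA),\ (cp|KAc').$$
In both forms, the mixed statement comes from an edge of the square $[A,Acc']$. By (E3), the other statement is not in (B4), so it is in (B5).

In the first form this is impossible, because $Kp\notin\{\emptyset,W\}$ by (M). In the second form it forces $K=\emptyset$ and $|A|$ even. But then (M) gives $Ac'=12$, so $|A|=1$, a contradiction.

**Case 2: $z=p\in W$.** Edges with direction in $W$ have $C$-part $\emptyset$ or $C$ if they come from (B1), and $C$-part $123$ if they are of types 1–4.

*Both directions in $C$.* This is excluded by (E2) and (M).

*One direction in each.* By (E1), the path must be $\varepsilon^*[p,K]$ followed by some $[pq|K]$. Since $|K|\equiv0\pmod3$, the second statement has type 2 or 4. In particular $K\ne\emptyset$, so the first statement has type 5.

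By (2), we then have $p=y_{g,a}$ for some $g$, with $a=h(K)$. Since $p\in Y$, the second statement has type 4. But for a type 4 statement with $p=y_{g,a}$, equation (2) gives $h(K)=b\ne a$. So there is no such path.

*Both directions in $W$.* If the $C$-part is $\emptyset$ or $C$, the opposite path is in (B1). Otherwise both edges have types 1–4, and we omit the $C$-part $123$ from the notation.

If $p\in X\cup Y$, each such edge has its direction in $I$ and starts at a set $K$ with $|K\cap I|$ even. Two such edges cannot be consecutive.

Now let $p=i\in I$. Edges of types 1 and 3 go from size $2$ to size $0$ modulo $3$. Edges of types 2 and 4 go from size $0$ to size $1$. So the path is an edge of type 1 or 3 followed by an edge of type 2 or 4. Let $K$ be its middle vertex.

- If $|K\cap X|$ is even, the edges have types 1 and 2, and both come from the site $(i,K)$. Types 3 and 4 supply the opposite path.
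- If $|K\cap X|$ is odd, the edges have types 3 and 4. Write the second edge as $K=V_{ab}\to Vx_b$, coming from a site $(i,V)$. By (2), every type 3 edge entering $K$ has direction $x_{h(K)}=x_b$, whichever site it comes from. So the first edge is $V\setminus y_a\to V_{ab}$. The opposite path is $V\setminus y_a\to V\to Vx_b$, which types 1 and 2 supply.

Hence every $H_z(M_\sigma)$ is closed. ∎

**Lemma 5.** If $\sigma\ne\sigma'$, every semigraphoid $M\supseteq M_\sigma\cup M_{\sigma'}$ is full.

*Proof.* After possibly exchanging $\sigma$ and $\sigma'$, there are a site $(i,V)$ and an element $a\in\sigma(i,V)\setminus\sigma'(i,V)$. Then $M$ contains $[iy_a|V\setminus y_a]$ and $[ix_a|V]$. By (SG), it contains $[iy_a|U]$, where $U=V_{aa}$.

Together with the type 5 statement $\varepsilon^*[y_a,U]$, this gives the path
$$U12\to U123\to Ui123$$
in $H_{y_a}(M)$. The opposite path contains the edge $Ui12\to Ui123$. Thus $\varepsilon^*[y_a,Ui]\in M$.

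The size $|Ui|=|V|+1$ is congruent to $1$ modulo $3$ and is at most $m-2$. So $(y_a,Ui)$ is primed, and Lemma 3 applies. ∎

### 4.3 Counting

By Lemmas 4 and 5, $c_n$ is at least the number of choices $\sigma$. That is,
$$\log_2c_n\ge\sum_{\text{sites }(i,V)}|J(V)|.$$

Fix $i\in I$ and $g,a\in\Gamma$. Consider the sets $U\subseteq W\setminus\{i,x_a,y_{g,a}\}$ satisfying
$$h(U)=0,\qquad |U\cap X|\text{ and }|U\cap I|\text{ even},\qquad|U|\equiv2\pmod3.$$
For each of them, $V=U\cup\{y_{g,a}\}$ gives a site $(i,V)$ with $h(V)=g$ and $a\in J(V)$. Different quadruples $(i,g,a,U)$ give different triples $(i,V,a)$.

The part $U\cap(X\cup Y)$ is subject to $1+\log_2t$ homogeneous linear conditions over $\mathbb F_2$. So it can be chosen in at least $2^{|X|+|Y|-3}/t$ ways.

Given that part, $U\cap I$ can be any subset of $I\setminus i$ whose size lies in one prescribed class modulo $6$. Put $r=|I|-1\ge17$. Filtering the binomial theorem by sixth roots of unity shows that the number of such subsets is at least
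$$\frac{2^r-2\cdot3^{r/2}-2}{6}\ge2^{r-3}.$$

There are therefore at least $2^{m-7}/t$ sets $U$. Summing over $i,g,a$ gives
$$\log_2c_n\ge|I|\,t\,2^{m-7}\ge\frac n2\cdot\frac{\sqrt n}4\cdot2^{n-11}=2^{-14}n^{3/2}2^n.$$

It remains to bound the number of submodular semigraphoids. Such a semigraphoid $M$ consists of exactly those $s$ for which $u(s)$ lies in the linear span of $u(M)$. So it is determined by a set of at most $2^n$ statements. The number of submodular semigraphoids is therefore at most
$$\sum_{k\le2^n}\binom{\gamma_n}{k}\le\Bigl(\frac{e\gamma_n}{2^n}\Bigr)^{2^n}\le2^{\,2^{n+1}\log_2n}.$$
Since $\log n=o(n^{3/2})$, Theorem A follows. ∎

## 5. Proof of Theorem B

We construct a face of the imset cone whose generators span a lattice modulo which some integer vector has order exactly $D$. The face simulates a short program computing $D$, followed by its mirror image.

Fix $n\ge11$ and $1\le D\le2^{2^{n-10}}$. In this section $N=C\sqcup W$, where
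$$C=\{o\}\cup R,\qquad R=\{r_0,r_1,r_2,r_3\},\qquad W=\{1,\dots,m\},\qquad m=n-5.$$
As before, $A\subseteq C$ and $K\subseteq W$. We call the elements of $R$ *registers*.

### 5.1 A program and its supermodular functions

Initially $r_0$ contains $1$ and the other registers contain $0$. First execute $r_1\leftarrow r_0$. Then, for each binary digit of $D$ after the leading one, from left to right, execute
$$r_2\leftarrow r_1;\qquad r_3\leftarrow r_1+r_2;\qquad
r_1\leftarrow\begin{cases}r_3&\text{if the digit is }0,\\ r_3+r_0&\text{if the digit is }1.\end{cases}$$
There are $T=3\lfloor\log_2D\rfloor+1$ instructions, and our assumptions give $2T\le2^{m-2}-1$. Let $a_j(r)\geq 0$ be the content of register $r$ after instruction $j$. Then $a_T(r_1)=D$.

For $Q\subseteq C$, put $\chi_Q(A)=\max(|A\cap Q|-1,0)$. The value $\Delta\chi_Q(cc'|A)$ is $1$ if $c,c'\in Q$ and $A\cap Q=\emptyset$, and is $0$ otherwise. Define $g_j:2^C\to\mathbb Z$ according to instruction $j$:
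$$g_j=\begin{cases}
a_j(x)\chi_{oxz}+\displaystyle\sum_{r\in R\setminus\{x,z\}}a_j(r)\chi_{or}&\text{for }z\leftarrow x,\\[3mm]
a_j(x)\chi_{oxz}+a_j(y)\chi_{oyz}+\displaystyle\sum_{r\in R\setminus\{x,y,z\}}a_j(r)\chi_{or}&\text{for }z\leftarrow x+y.
\end{cases}$$
Each $g_j$ is supermodular, vanishes on sets of size at most one, and satisfies $g_j(\{o,r\})=a_j(r)$ for all $r\in R$.

Expanding the elementary imsets gives the identities
$$u(oz|\emptyset)-u(ox|\emptyset)=u(oz|x)-u(ox|z), \tag{3}$$
$$\begin{aligned}u(oz|\emptyset)-u(ox|\emptyset)-u(oy|\emptyset)={}&u(oz|xy)-u(ox|z)-u(oy|xz)\\&+u(xy|o)-u(xy|\emptyset).\end{aligned} \tag{4}$$
They remain valid when $K$ is added to every conditioning set. For an instruction $z\leftarrow x$, the function $\Delta g_j$ vanishes on both statements on the right of (3). For $z\leftarrow x+y$, it vanishes on all five statements on the right of (4).

Next we specify which registers are carried from each step to the next. For $1\le j<T$, let $R_j$ consist of all registers except the target of instruction $j+1$. Put $R_T=\{r_1\}$. Extend by reflection:
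$$g_{2T+1-j}=g_j\quad(1\le j\le T),\qquad R_{2T-j}=R_j\quad(1\le j<T).$$
Then
$$g_j(\{o,r\})=g_{j+1}(\{o,r\})\qquad(1\le j<2T,\ r\in R_j). \tag{5}$$

### 5.2 Placing the program in the cube

Start at $K_0=\emptyset$, and alternately toggle the element $1$ and the element $\min K+1$ of the current set $K$. This is the reflected Gray code [9]. It lists every subset of $W$ exactly once, as $K_0,\dots,K_{2^m-1}$.

For $1\le j\le2T$, define *block* $j$ to be
$$\{K_{4j-2},K_{4j-1},K_{4j},K_{4j+1}\}.$$
Its first two vertices differ in the element $1$, as do its last two. Its *middle edge* joins $K_{4j-1}$ and $K_{4j}$, neither of which contains $1$. Every edge in direction $1$ either lies inside a block or has both ends outside all blocks.

For $1\le j<2T$, *bridge* $j$ joins $K_{4j+1}$ and $K_{4j+2}$. It connects blocks $j$ and $j+1$. Both its ends contain $1$, and its direction is $2$.

**Lemma 6.** For each $r\in R$ there is a nondecreasing function $p_r:2^W\to\mathbb Z$ whose increment is zero on exactly the following edges: the middle edges, and the bridges $j$ with $r\in R_j$.

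*Proof.* Call the edges $K\to K\cup\{\min K+1\}$, with $K\neq\emptyset$, *special*. They form a matching that includes all middle edges and bridges. With the convention $\min\emptyset=m+1$, put
$$P(K)=|K\setminus\{\min K+1\}|-\min K.$$
Adding an element smaller than $\min K$ increases $P$ by at least $1$. Adding a larger element increases $P$ by $1$, except along a special edge, where the increment is $0$.

Take $2P$ and add $1$ at the upper end of each special edge not listed in the lemma. The resulting function has the required property. ∎

Also put $p_o(K)=|K\setminus\{1\}|$. Let $\omega(K)$ be $1$ if $\{1,2\}\subseteq K$, and $0$ otherwise. Define
$$f_0(KA)=\omega(K)\binom{|A\cap R|}2+\sum_{c\in A}p_c(K)+\nu\binom{|K|}2.$$
Choose $\nu$ so large that $\Delta f_0(ii'|L)>0$ whenever $i,i'\in W$. For $c,c'\in C$, $r\in R$ and $i\in W$, the remaining values are
$$\begin{aligned}
\Delta f_0(cc'|KA)&=\omega(K)\,\mathbf 1[c,c'\in R],\\
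\Delta f_0(oi|KA)&=\mathbf 1[i\ne1],\\
\Delta f_0(ri|KA)&=p_r(Ki)-p_r(K)+\bigl(\omega(Ki)-\omega(K)\bigr)|A\cap R|.
\end{aligned}$$
So $f_0$ is supermodular. The zero set of $\Delta f_0$ consists of:

- **(a)** the statements $(cc'|KA)$ with $\omega(K)=0$ or $o\in\{c,c'\}$;
- **(b)** all statements $(o1|KA)$;
- **(c)** the statements $(ri|KA)$ where $K\to Ki$ is a middle edge;
- **(d)** the statements $(ri|KA)$ where $K\to Ki$ is a bridge $j$ with $r\in R_j$, and $A\subseteq\{o\}$.

Define $G(KA)=g_j(A)$ if $K$ lies in block $j$, and $G(KA)=0$ if $K$ lies in no block.

On (a) we have $\Delta G\ge0$, since each $g_j$ is supermodular. On (b) and (c) we have $\Delta G=0$, since both ends of the edge carry the same function of $A$. On (d) we also have $\Delta G=0$, by (5) and because each $g_j$ vanishes on sets of size at most one.

Hence, for large $\Lambda$, the function $f=G+\Lambda f_0$ is supermodular, and the zero set $F$ of $\Delta f$ consists of (b), (c), (d) and those statements in (a) on which $\Delta G=0$. Let $\mathcal L$ be the group generated by $\{u(s):s\in F\}$.

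### 5.3 An element of order $D$

Choose $K'$ in block $1$ and $K''$ in block $2T$, and put
$$\mathbf v=u(or_0|K')-u(or_0|K'').$$

**Lemma 7.** $D\mathbf v\in\mathcal L$.

*Proof.* By (1),
$$\begin{aligned}u(or|Ki)-u(or|K)&=u(oi|Kr)-u(oi|K)\\&=u(ri|Ko)-u(ri|K).\end{aligned}$$
By (b) and (c), the class of $u(or|K)$ modulo $\mathcal L$ is therefore the same for all $K$ in block $j$. Call this class $\xi_j(r)$. By (d),
$$\xi_j(r)=\xi_{j+1}(r)\qquad(r\in R_j).$$

Each block contains a set $K$ with $\omega(K)=0$. At this $K$, every statement on which $\Delta g_j$ vanishes gives a statement of $F$. So (3) and (4) show that the classes obey the instruction attached to the block:
$$\xi_j(z)=\xi_j(x)\qquad\text{or}\qquad\xi_j(z)=\xi_j(x)+\xi_j(y),$$
respectively.

Following the program through blocks $1,\dots,T$ gives $\xi_T(r_1)=D\,\xi_1(r_0)$. Following it through blocks $2T,\dots,T+1$ gives $\xi_{T+1}(r_1)=D\,\xi_{2T}(r_0)$. The two left sides are equal because $r_1\in R_T$. ∎

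**Lemma 8.** There is an integer-valued function $G'$ on $2^N$ with $G'\cdot\mathbf v=1$ and $G'\cdot\mathcal L\subseteq D\mathbb Z$.

*Proof.* Let $G'(KA)=G(KA)$ if $K$ lies in one of the blocks $1,\dots,T$, and let $G'(KA)=0$ otherwise. Then $G'\cdot\mathbf v=a_1(r_0)=1$.

Let $s\in F$. Unless $s$ is of kind (d) on bridge $T$, the function $G'$ either agrees with $G$ on all four sets occurring in $u(s)$ or vanishes on all four. In both cases $\Delta G'(s)=0$.

On bridge $T$ the register is $r_1$. There $\Delta G'(s)=0$ if $A=\emptyset$, and $\Delta G'(s)=\pm a_T(r_1)=\pm D$ if $A=\{o\}$. ∎

### 5.4 Conclusion

By Lemma 7, we can write $D\mathbf v=\sum_{s\in F}z_su(s)$ with integers $z_s$. Choose an integer $\ell\ge\max_s|z_s|$, and set
$$\mathbf b=\mathbf v+\ell\sum_{s\in F}u(s).$$
This is an integer vector, and
$$D\mathbf b=\sum_{s\in F}(z_s+D\ell)\,u(s)\in S_n.$$
So $\mathbf b$ is structural, $f\cdot\mathbf b=0$, and $k\mathbf b\in S_n$ whenever $D\mid k$.

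Conversely, suppose that $k\mathbf b$ is a sum of elementary imsets. Since $f$ is supermodular and $f\cdot k\mathbf b=0$, every summand comes from $F$. Thus $k\mathbf b\in\mathcal L$. Lemma 8 gives both $G'\cdot k\mathbf b\equiv0$ and $G'\cdot\mathbf b\equiv1\pmod D$. Hence $D\mid k$.

This proves the first assertion of Theorem B. It implies
$$\mu_n\ge2^{2^{n-10}}\qquad\text{and}\qquad \operatorname{lcm}\bigl(1,2,\dots,2^{2^{n-10}}\bigr)\ \Big|\ \kappa_n .$$

For the upper bounds, let $\mathbf b$ be any nonzero structural imset. By Carathéodory's theorem, it is a nonnegative combination of $\rho\le2^n$ linearly independent elementary imsets. Choose a nonsingular $\rho\times\rho$ submatrix of these columns, and let $k$ be the absolute value of its determinant.

Cramer's rule gives $k\mathbf b\in S_n$. Each column has Euclidean norm at most $2$, so Hadamard's inequality gives $k\le2^{2^n}$. Therefore
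$$\mu_n\le2^{2^n}\qquad\text{and}\qquad\kappa_n\le\operatorname{lcm}\bigl(1,2,\dots,2^{2^n}\bigr).$$
Chebyshev's estimate $\log\operatorname{lcm}(1,\dots,x)=\Theta(x)$ now yields
$$2^{n-10}-O(1)\le\log_2\log_2\kappa_n\le2^n+O(1).$$
This completes the proof of Theorem B. ∎
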